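\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Nearly Tight Barrier to All Algorithms\\ for the Matroid Intersection Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matroid secretary conjecture has recently been proved: under one matroid constraint, a constant fraction of the optimum can be selected online. Under $k$ constraints, the achievable fraction must decay with $k$. We show that on an intersection of $k$ partition matroids, no algorithm is better than $(2+o(1))\frac{\ln k}{k}$-competitive. Known algorithms achieve $\Omega(1/k)$ on such constraints, so this determines the optimal ratio up to a logarithmic factor.

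The bound holds even when the weights are i.i.d.\ from a known distribution and the random order is announced in advance. A bound of this strength was previously known for adversarial order and non-identical distributions. For random order, and for i.i.d.\ weights, the best bound was $k^{-1+o(1)}$. Our proof uses Hilbert's inequality to build an instance in which an online algorithm gains almost nothing by accepting heavy elements before light ones.
\end{abstract}

\section{Introduction}

In the \emph{Matroid Secretary Problem} of Babaioff et al.~\cite{BIKK}, the weighted elements of a matroid arrive in uniformly random order. Each must be kept or discarded on arrival, and the kept elements must be independent. For almost two decades the central question was whether a constant fraction of the maximum weight is attainable. Bahrani, Beyhaghi, Singla, and Weinberg~\cite{BBSW} approached it from the negative side, by proving barriers for greedy algorithms and for randomized partition algorithms. The question is now settled. Singla~\cite{Singla} obtained the ratio $1/4$, and Huang~\cite{Huang} obtained the optimal ratio $1/e$. For one matroid, then, any barrier beyond $1/e$ can apply only to restricted algorithms.

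Many allocation problems involve several constraints at once. If each buyer wants one bundle of at most $k$ items, one of each kind, then the sets of buyers who can be served together form an intersection of $k$ partition matroids. In the \emph{Matroid Intersection Secretary Problem}~\cite{FSZ}, the accepted set $\ALG$ must be independent in each of $k$ given matroids. The benchmark is the heaviest such set, $\OPT$.

\begin{definition}[Utility-Competitive]
An algorithm is \emph{$\alpha$-utility-competitive} if $\E[w(\ALG)]\ge\alpha\cdot w(\OPT)$ for every nonnegative weight function $w$. The expectation is over the arrival order and the coins of the algorithm.
\end{definition}

For $k$ partition matroids with unit capacities, Kesselheim et al.~\cite{KRTV} achieve $\alpha=1/(ek)$. Matching this by an impossibility result has proved difficult, even in the prophet model with an adversarial order. There the classical construction of Kleinberg and Weinberg~\cite{KW} gives $O(1/\sqrt k)$, and only recently did Fotakis, Platanos, and Tolias~\cite{FPT} reach $O(\log k/k)$. Their result leaves open whether such a barrier survives random arrivals. A random order is a real advantage here, because it lets an algorithm collect heavy elements early and light elements afterwards. We show that the barrier does survive.

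\subsection{Random Order}

\begin{mainresult}[Informal, see Theorem~\ref{thm:main}]
On intersections of $k$ partition matroids, no secretary algorithm is better than $(2+o(1))\frac{\ln k}{k}$-utility-competitive. This holds even for i.i.d.\ weights from a known distribution.
\end{mainresult}

The result places no restriction on the form or running time of the algorithm. It applies at once to the secretary problem, to its random-assignment version, to the prophet secretary problem, and to prophet inequalities with i.i.d.\ weights. For partition matroids, the optimal ratio in each of these models therefore lies between $\Omega(1/k)$ and $O(\log k/k)$. We do not close this remaining logarithmic gap.

Our instance has many \emph{levels}. Elements of higher levels are heavier and rarer, and every level contributes equally to $\OPT$. Each element can be blocked by up to $k-1$ elements of lower levels. This is harmless offline, since heavy elements are so rare that the light elements in their way can be dropped.

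The main idea concerns where the blockers lie. We place a blocker $d$ levels down with probability proportional to $1/d$. The matrix of these probabilities is triangular, yet Hilbert's inequality shows that it is \emph{almost symmetric in operator norm}. Under random arrivals, this makes the instance behave as if heavy elements obstructed light ones just as much as light elements obstruct heavy ones. A quadratic potential then bounds what any algorithm can collect.

\subsection{Stronger Algorithms}

The same construction shows which additional powers help an algorithm.

\begin{mainresult}[Informal, see Theorems~\ref{thm:batch} and~\ref{thm:buyers}]
If the elements arrive in $T\le k/\log k$ random batches, each seen in full, the optimal ratio is $\Theta(1/T)$. With i.i.d.\ single-minded buyers, an online seller may need $e^{\Omega(k)}$ times as many buyers as an offline seller to obtain a constant fraction of the offline welfare.
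\end{mainresult}

In contrast, an algorithm that may \emph{choose} the order is $(1-O(1/k))$-competitive on our instance (Corollary~\ref{cor:order}).

\subsection{Related Work and Brief Summary}

\paragraph{Algorithms.} For arbitrary matroids, Feldman, Svensson, and Zenklusen~\cite{FSZ} gave a framework for combining secretary algorithms, and Singla~\cite{Singla} used it to obtain the ratio $\Omega(1/k^3)$. With independent weights from known distributions, the ratio $\Omega(1/k)$ is achievable for arbitrary matroids in every order~\cite{KW}. It is $1/(k+1)$ in random order~\cite{AW}, and also for partition matroids in every order~\cite{CCFPW}.

\paragraph{Impossibility results.} The construction of~\cite{KW} has i.i.d.\ Bernoulli weights and is hard in every order. Saxena, Velusamy, and Weinberg~\cite{SVW} represented it with fewer matroids, which gave $k^{-1/2-\Omega(1/\log\log k)}$. The work closest to ours is that of Fotakis, Platanos, and Tolias~\cite{FPT}, who prove two bounds. The first is $O(\log k/k)$, for adversarial order and non-identical distributions. The second is $k^{-1+o(1)}$, for i.i.d.\ Bernoulli weights. To our knowledge, the latter was the best bound both for random order and for i.i.d.\ weights. Our weights are i.i.d.\ but not Bernoulli, and our instance is easy in one order, so we do not subsume their second bound.

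Marinkovic, Soto, and Verdugo~\cite{MSV} prove an $O(\log k/k)$ bound for i.i.d.\ agents who may value many bundles. An element of our problem corresponds to an agent with just one bundle.

\paragraph{Techniques.} We claim no novelty for the fixed-order bound, which is due to~\cite{FPT} and serves as our warm-up. Spreading dependencies over all distance scales is an idea familiar from depth-robust graphs~\cite{EGS} and from prediction on arbitrary sequences~\cite{Drucker,FKT}. The norm estimate in Lemma~\ref{lem:matrix} is a classical form of Hilbert's inequality~\cite{HLP}, and we include its proof. Our contribution is to use these tools to remove the advantage of a random order.

\section{Preliminaries}

\paragraph{Bundles and matroids.} Let $U$ be a set of \emph{items}, each with one of $k$ \emph{colors}. Suppose that each element $e\in V$ has a \emph{bundle} $b(e)\subseteq U$ with at most one item of each color. Call a set of elements \emph{feasible} if their bundles are pairwise disjoint. The feasible sets form an intersection of $k$ partition matroids with unit capacities. In the $m$-th matroid, the elements that share an item of color $m$ form a part, and every element without an item of color $m$ is a part by itself.

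\paragraph{Algorithms.} Our algorithms may be randomized. They know the matroids, the weight distribution, and the whole arrival order in advance. Only the realized weights are hidden.

Suppose that $T$ divides $|V|$, and cut the order into $T$ consecutive \emph{rounds} of equal length. A \emph{$T$-round algorithm} sees all the weights in a round before deciding which of that round's elements to accept. Its decisions are then final. Every online algorithm is a $T$-round algorithm.

\paragraph{Notation.} We write $z^+=\max\{z,0\}$, applied coordinatewise to vectors. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. For $x\in\mathbb R^L$, let $\bar x=\frac1L\sum_\ell x(\ell)$.

\section{The Barrier in Random Order}

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $k$ partition matroids on a finite set $V$, and a finitely supported distribution $\mathcal D$, with the following property. If the weights are i.i.d.\ from $\mathcal D$ and the order is uniformly random, then every online algorithm satisfies
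\[
\E[w(\ALG)]\ \le\ \alpha_k\cdot\E[w(\OPT)],\qquad\text{where}\quad
\alpha_k=\frac{2\ln\big(k\lceil\ln k\rceil\big)+13}{k-2},
\]
and $\E[w(\OPT)]>0$.
\end{theorem}

An $\alpha$-utility-competitive algorithm keeps its guarantee when we average over the weights. The same is true in the random-assignment model~\cite{Soto}, where a hidden multiset of weights is assigned to the elements by a uniformly random bijection. Indeed, i.i.d.\ weights are a mixture of such inputs. This gives the following.

\begin{corollary}
On the matroids of Theorem~\ref{thm:main}, no secretary algorithm is $\alpha$-utility-competitive for $\alpha>\alpha_k$. The same bound holds in the random-assignment model.
\end{corollary}

\subsection{Hard Instance: The Harmonic Ladder}\label{sec:instance}

The instance depends on three integers $k\ge3$, $\lambda\ge1$, and $T\ge1$. Here $\lambda$ controls the supply of valuable elements, and $T$ is the number of rounds. Choose the number of levels $L$ so that
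\[
H:=\sum_{d=1}^{L-1}\frac1d\ \ge\ \lambda k^2,
\]
and set
\[
R=\lambda^2k^3+1,\qquad n_\ell=2\lambda Tk^4\,R^{L-\ell}\quad(\ell\in[L]).
\]
Define the $L\times L$ matrix $K$ by
\[
K_{\ell j}=\frac{1}{H(\ell-j)}\quad\text{if } j<\ell,\qquad K_{\ell j}=0\quad\text{otherwise}.
\]
Every row and every column of $K$ sums to at most $1$.

\paragraph{Items.} For each level $\ell\in[L]$ and color $m\in[k]$, create a set $U_{\ell,m}$ of $n_\ell/k$ items. Let $U_\ell=\bigcup_mU_{\ell,m}$, so that $|U_\ell|=n_\ell$.

\paragraph{Bundles.} Let $\beta_\ell$ be the distribution of the following random bundle.
\begin{enumerate}\itemsep0em
\item Choose a uniformly random item of $U_\ell$, called the \emph{anchor}.
\item Independently for each color $m$ other than the anchor's, choose a level $j<\ell$ with probability $K_{\ell j}$ and add a uniformly random item of $U_{j,m}$. With the remaining probability, add no item of color $m$.
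\end{enumerate}
The anchor is the unique item of highest level in the bundle. All probabilities in $\beta_\ell$ are rational.

\paragraph{Elements.} Let $Q>\lambda k$ be a sufficiently large common multiple of $T$ and of the denominators of these probabilities. The ground set is $V=V_1\cup\dots\cup V_L$. The set $V_\ell$ of level-$\ell$ elements has size $Q^\ell$, and exactly a $\beta_\ell(b)$ fraction of them have bundle $b$.

\paragraph{Weights.} A draw from $\mathcal D$ equals $1/n_j$ with probability $p_j=\lambda n_j/Q^j$, for each $j\in[L]$, and equals $0$ otherwise. We take $Q$ large enough that $\sum_jp_j\le1$.

\medskip
Call an element of $V_\ell$ \emph{active} if its weight is exactly $1/n_\ell$. Elements are active independently, and $V_\ell$ contains $\lambda n_\ell$ active elements in expectation. Although all elements share one distribution, only the active ones matter.

\begin{observation}\label{obs:inactive}
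In any feasible set, the active elements of each level have total weight at most $1$. The heaviest feasible set of inactive elements has expected weight at most $2L/k$.
\end{observation}
\begin{proof}
The anchors in a feasible set are distinct, so the set has at most $n_\ell$ elements of $V_\ell$. This proves the first claim.

An element of $V_\ell$ lighter than $1/n_\ell$ has weight at most $1/(Rn_\ell)$. Such elements contribute at most $L/R\le L/k$ to any feasible set. The elements of $V_\ell$ heavier than $1/n_\ell$ have expected total weight
\[
Q^\ell\sum_{j>\ell}\frac{p_j}{n_j}\le\frac{\lambda}{Q-1}\le\frac1k .
\]
Summing over $\ell$ proves the second claim.
\end{proof}

Offline, nearly the full value of every level can be collected.

\begin{lemma}[Offline value]\label{lem:offline}
Scan the levels from $L$ down to $1$, and accept every active element that keeps the set feasible. The result has expected weight at least $(1-e^{-\lambda}-1/k)L$.
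\end{lemma}
\begin{proof}
Call an active element \emph{spoiled} if some item of its bundle is a non-anchor item of another active element. Fix an item $v\in U_j$. For $\ell>j$, a bundle from $\beta_\ell$ contains $v$ with probability at most $k/n_j$. Hence the expected number of active elements having $v$ as a non-anchor item is at most
\[
\sum_{\ell>j}\lambda n_\ell\cdot\frac{k}{n_j}\le\frac{\lambda k}{R-1}=\frac1{\lambda k^2}.
\]
By independence and a union bound over its items, an element is spoiled with probability at most $1/(\lambda k)$, given that it is active. The active elements have expected total weight $\lambda L$. So the spoiled ones have expected total weight at most $L/k$.

Let $e$ be an unspoiled active element with anchor $u\in U_\ell$. If the scan rejects $e$, then $e$ shares an item with an accepted element $f$ of level at least $\ell$. Since $e$ is unspoiled, this item is the anchor of $f$. It therefore has level at least $\ell$, so it equals $u$. Thus, whether or not it accepts $e$, the scan accepts an element with anchor $u$ and weight $1/n_\ell$.

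Each $u\in U_\ell$ is the anchor of $Q^\ell/n_\ell$ elements. One of them is active with probability
\[
1-(1-p_\ell)^{Q^\ell/n_\ell}\ge1-e^{-\lambda}.
\]
Summing $1/n_\ell$ over these items and subtracting the spoiled weight gives the bound.
\end{proof}

The next lemma measures how accepted light elements obstruct heavier ones.

\begin{lemma}[Blocking]\label{lem:block}
Let $B$ be a set of items, and let $x(j)=|B\cap U_j|/n_j$. A bundle drawn from $\beta_\ell$ is disjoint from $B$ with probability at most $\exp\big(1-k\,(Kx)(\ell)\big)$.
\end{lemma}
\begin{proof}
For each color $m$, let
\[
y_m=\sum_{j<\ell}K_{\ell j}\frac{|B\cap U_{j,m}|}{n_j/k}\ \in[0,1].
\]
Then $\sum_my_m=k\,(Kx)(\ell)$. Given that the anchor has color $m_0$, the other items all avoid $B$ with probability $\prod_{m\ne m_0}(1-y_m)\le\exp(1-\sum_my_m)$.
\end{proof}

The following lemma is the reason for the harmonic choice of $K$. Its proof is in Appendix~\ref{app:matrix}.

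\begin{lemma}[Near-symmetry]\label{lem:matrix}
Let $P=\frac12(K+K^{\top})+\frac1HI$. Then:
\begin{enumerate}\itemsep0em
\item[(a)] $P$ is positive semidefinite and $\|P\|\le2$;
\item[(b)] $\|P-K\|\le3/H$;
\item[(c)] $\ip{x}{Px}\ge L(\bar x^2-3/H)$ for every $x\in[0,1]^L$.
\end{enumerate}
\end{lemma}

Finally, put $\theta=\ln(\lambda k)/k$. Once $(Kx)(\ell)$ exceeds $\theta$, level $\ell$ is essentially closed. We use this fact in the following form.

\begin{observation}\label{obs:theta}
Let $\Delta\ge0$ and $y$ be bounded random variables, with $y$ measurable with respect to $\mathcal F$, and let $c\ge0$. If $\E[\Delta\mid\mathcal F]\le c\lambda e^{1-ky}$, then $\E[\Delta y]\le\theta\,\E[\Delta]+c/k^2$.
\end{observation}
\begin{proof}
We have $\Delta y\le\theta\Delta+\Delta(y-\theta)^+$. When $z=k(y-\theta)$ is positive,
\[
(y-\theta)\,c\lambda e^{1-ky}=\frac{c}{k^2}\,ze^{1-z}\le\frac c{k^2}.\qedhere
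\]
\end{proof}

\subsection{Warm Up: Light Elements First}

We first recover the fixed-order bound of~\cite{FPT} on our instance. Suppose that all of $V_1$ arrives first, then all of $V_2$, and so on. Let $x(\ell)$ be the total weight of the active elements accepted from $V_\ell$, and let $a=\E[\bar x]$.

The quantity $(Kx)(\ell)$ is determined before level $\ell$ begins. Apply Lemma~\ref{lem:block} to the anchors of the active elements accepted so far. It shows that the conditional expectation of $x(\ell)$ is at most $\lambda\exp(1-k(Kx)(\ell))$. Observation~\ref{obs:theta} then gives
\[
\E\ip{x}{Kx}\le\theta La+L/k^2 .
\]
On the other hand, Lemma~\ref{lem:matrix}(c) gives $\ip x{Kx}=\ip x{Px}-\|x\|^2/H\ge L(\bar x^2-4/H)$. Hence $a^2\le\theta a+5/k^2$, and so $a\le\theta+3/k$.

This argument depends on the order. When $x$ grows by $\Delta$, the form $\ip x{Kx}$ has two first-order increments, $\ip\Delta{Kx}$ and $\ip x{K\Delta}$. Blocking controls only the first. An algorithm that takes heavy elements before light ones moves the growth into the second.

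Lemma~\ref{lem:matrix}(b) says that the two increments differ by $O(\|\Delta\|\sqrt L/H)$. Summed over time, this error is negligible provided that the norms $\|\Delta\|$ add up to $O(\lambda\sqrt L)$. A random order guarantees exactly this, because each round offers only a small share of every level.

\subsection{Main Result: Ruling out All Algorithms}

We first bound an abstract process, and then show that every algorithm generates such a process.

\begin{lemma}\label{lem:process}
Let $0=x_0\le x_1\le\dots\le x_T$ be random vectors in $[0,1]^L$, adapted to a filtration $(\mathcal F_t)$, and let $\Delta_t=x_t-x_{t-1}$. Suppose that for all $t\in[T]$ and $\ell\in[L]$,
\begin{align}
\E[\Delta_t(\ell)\mid\mathcal F_{t-1}]&\le\frac{2\lambda}T\exp\big(1-k\,(Kx_{t-1})(\ell)\big),\label{eq:A}\\
\E\Big[\big((\Delta_t(\ell)-2\lambda/T)^+\big)^2\Big]&\le\frac1{T^2k^4}.\label{eq:B}
\end{align}
Then $\E[\bar x_T]\le2\theta+4\lambda/T+6/k$.
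\end{lemma}

\begin{proof}
Let $a=\E[\bar x_T]$, so that $\sum_{t,\ell}\E[\Delta_t(\ell)]=La$. Consider the potential $\Phi(x)=\ip x{Px}$. Since $P$ is symmetric,
\[
\Phi(x_t)-\Phi(x_{t-1})=2\ip{\Delta_t}{Kx_{t-1}}+2\ip{\Delta_t}{(P-K)x_{t-1}}+\ip{\Delta_t}{P\Delta_t}.
\]
We bound the expected sum over $t$ of each of the three terms.

\smallskip\noindent\textbf{Blocking.} Apply Observation~\ref{obs:theta} to each pair $(t,\ell)$, using \eqref{eq:A} with $c=2/T$. This gives
\[
\sum_t2\,\E\ip{\Delta_t}{Kx_{t-1}}\le2\theta La+\frac{4L}{k^2}.
\]

\noindent\textbf{Asymmetry.} By the triangle inequality, Jensen's inequality, and \eqref{eq:B},
\[
\E\|\Delta_t\|\le\frac{2\lambda}T\sqrt L+\E\big\|(\Delta_t-\tfrac{2\lambda}T\one)^+\big\|
\le\Big(\frac{2\lambda}T+\frac1{Tk^2}\Big)\sqrt L\le\frac{3\lambda}T\sqrt L .
\]
Also $\|x_{t-1}\|\le\sqrt L$. Lemma~\ref{lem:matrix}(b) and $H\ge\lambda k^2$ now give
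\[
\sum_t2\,\E\ip{\Delta_t}{(P-K)x_{t-1}}\le T\cdot\frac6H\cdot\frac{3\lambda L}T\le\frac{18L}{k^2}.
\]

\noindent\textbf{Step size.} Every $z\in[0,1]$ satisfies $z^2\le\frac{2\lambda}Tz+(z-\frac{2\lambda}T)^+$. By \eqref{eq:B} we have $\E[(\Delta_t(\ell)-\frac{2\lambda}T)^+]\le1/(Tk^2)$. Since $\|P\|\le2$,
\[
\sum_t\E\ip{\Delta_t}{P\Delta_t}\le2\sum_{t,\ell}\E[\Delta_t(\ell)^2]\le\frac{4\lambda}TLa+\frac{2L}{k^2}.
\]

The three sums add up to $\E[\Phi(x_T)]$. By Lemma~\ref{lem:matrix}(c) and Jensen's inequality, this is at least $L(a^2-3/k^2)$. Therefore
\[
a^2\le\Big(2\theta+\frac{4\lambda}T\Big)a+\frac{27}{k^2},
\]
which implies $a\le2\theta+4\lambda/T+\sqrt{27}/k$.
\end{proof}

Call an order \emph{balanced} if, for every bundle $b$, each round contains at most a $2/T$ fraction of the elements with bundle $b$. This is the only property of random orders that we use. The next lemma is proved in Appendix~\ref{app:balanced}, and we take $Q$ large enough for it to hold.

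\begin{lemma}\label{lem:balanced}
If $Q$ is sufficiently large, a uniformly random order is balanced with probability at least $1-1/k$.
\end{lemma}

\begin{proposition}[Online value]\label{prop:online}
In uniformly random order, every $T$-round algorithm satisfies
\[
\E[w(\ALG)]\le\Big(\frac{2\ln(\lambda k)+9}k+\frac{4\lambda}T\Big)L .
\]
\end{proposition}

\begin{proof}
Fix a balanced order. Let $\mathcal F_t$ be generated by the coins of the algorithm and the weights in the first $t$ rounds. Let $x_t(\ell)$ be the total weight of the active level-$\ell$ elements accepted in those rounds. Then $x_t$ is $\mathcal F_t$-measurable, and it lies in $[0,1]^L$ by Observation~\ref{obs:inactive}. We verify the two hypotheses of Lemma~\ref{lem:process}.

For \eqref{eq:A}, let $B$ be the set of anchors of the active elements accepted before round $t$. Then $|B\cap U_j|/n_j=x_{t-1}(j)$ for every $j$. An element accepted in round $t$ must have a bundle disjoint from $B$. By Lemma~\ref{lem:block} and balance, round $t$ contains at most
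\[
\frac2T\,Q^\ell\exp\big(1-k\,(Kx_{t-1})(\ell)\big)
\]
such elements of level $\ell$. Each is active with probability $p_\ell$, independently of $\mathcal F_{t-1}$, and then has weight $1/n_\ell$. Since $Q^\ell p_\ell/n_\ell=\lambda$, inequality \eqref{eq:A} follows.

For \eqref{eq:B}, let $Z$ be the number of active level-$\ell$ elements in round $t$. It is binomial, and its mean is at most $2\lambda n_\ell/T$ by balance. Since $\Delta_t(\ell)\le Z/n_\ell$, the left side of \eqref{eq:B} is at most
\[
\frac{\operatorname{Var}Z}{n_\ell^2}\le\frac{2\lambda}{Tn_\ell}\le\frac1{T^2k^4}.
\]

So on every balanced order, the accepted active elements have expected weight at most $(2\theta+4\lambda/T+6/k)L$. On any other order they have weight at most $L$, which adds at most $L/k$ in expectation by Lemma~\ref{lem:balanced}. Inactive elements add at most $2L/k$ by Observation~\ref{obs:inactive}.
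\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=\lceil\ln k\rceil$ and $T=\lambda k$. Lemma~\ref{lem:offline} gives $\E[w(\OPT)]\ge(k-2)L/k$. Proposition~\ref{prop:online} gives $\E[w(\ALG)]\le(2\ln(\lambda k)+13)L/k$ for every online algorithm.
\end{proof}

\section{Stronger Algorithms}

We now consider three ways of helping the algorithm: showing it many elements at once, giving it more arrivals, and letting it choose the order.

\subsection{Batches}

Under any downward-closed constraint, there is a $1/T$-utility-competitive $T$-round algorithm. It accepts the heaviest feasible subset of the first round, and each element of $\OPT$ lies in that round with probability $1/T$. For $T\le k/\log k$, this trivial algorithm is optimal up to a constant factor.

\begin{theorem}\label{thm:batch}
For all $k\ge3$ and $T\ge1$ there is an instance with $k$ partition matroids and i.i.d.\ weights on which, in uniformly random order, every $T$-round algorithm satisfies
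\[
\E[w(\ALG)]\le\Big(\frac{16}T+\frac{8\ln k+36}k\Big)\,\E[w(\OPT)].
\]
\end{theorem}
\begin{proof}
Take $\lambda=1$. Lemma~\ref{lem:offline} gives $\E[w(\OPT)]\ge(1-1/e-1/3)L\ge L/4$. Now apply Proposition~\ref{prop:online}.
\end{proof}

\subsection{Additional Buyers}

A \emph{single-minded} buyer has one bundle, and obtains her value only if she receives all of it. Suppose that buyers are drawn i.i.d.\ from a known distribution over pairs of a bundle and a value. An online seller must serve or refuse each buyer on arrival, and has one copy of each item. The \emph{welfare} is the total value of the buyers served.

\begin{theorem}\label{thm:buyers}
For all integers $k\ge3$ and $\lambda\ge1$, there are positive integers $n$ and $L$, and a distribution over single-minded buyers with bundles of size at most $k$, such that:
\begin{enumerate}\itemsep0em
\item[(a)] with $\lambda n$ buyers, every online seller has expected welfare at most $(2\ln(\lambda k)+10)L/k$;
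\item[(b)] with $\mu n$ buyers, for any integer $1\le\mu\le\lambda$, the expected offline optimum is at least $(1-e^{-\mu}-1/k)L$.
\end{enumerate}
\end{theorem}

Taking $\mu=\lambda=\lceil\ln k\rceil$ gives the ratio $(2+o(1))\ln k/k$ for i.i.d.\ single-minded buyers. Taking $\mu=1$ shows that a constant fraction of the offline welfare cannot be guaranteed with $e^{o(k)}$ times as many buyers.

\begin{proof}
Use the items and bundles of Section~\ref{sec:instance} with $T=\lambda k$, and let $n=\sum_\ell n_\ell$. A buyer has level $\ell$ with probability $n_\ell/n$. She then draws her bundle from $\beta_\ell$ and has value $1/n_\ell$.

(a) Split the $\lambda n$ buyers into $T$ rounds of $n/k$ buyers each. Let $x_t(\ell)$ be the total value of the level-$\ell$ buyers served in the first $t$ rounds. The number of level-$\ell$ buyers in a round is binomial with mean $\lambda n_\ell/T$. This gives \eqref{eq:B} by the variance bound in Proposition~\ref{prop:online}. The buyers of a round are independent of the past, so Lemma~\ref{lem:block}, applied to the anchors already sold, gives \eqref{eq:A}. Lemma~\ref{lem:process} bounds the expected welfare by $(2\theta+10/k)L$.

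(b) Follow the proof of Lemma~\ref{lem:offline}, regarding every buyer as active. A given item is the anchor of a given buyer with probability $1/n$. So it is the anchor of some buyer with probability at least $1-e^{-\mu}$. The expected number of level-$\ell$ buyers is $\mu n_\ell\le\lambda n_\ell$, and the buyers are independent. Hence a buyer is spoiled with probability at most $1/(\lambda k)$, whatever her own bundle. The spoiled buyers have expected total value at most $\mu L/(\lambda k)\le L/k$, and the scan argument applies unchanged.
\end{proof}

\subsection{Choosing the Order}

\begin{corollary}\label{cor:order}
On the instance of Theorem~\ref{thm:main}, there is a fixed order in which an online algorithm obtains $\frac{k-2}{k+2}\,\E[w(\OPT)]$ in expectation.
\end{corollary}
\begin{proof}
The scan of Lemma~\ref{lem:offline} is an online algorithm for the order $V_L,\dots,V_1$. It obtains at least $(1-2/k)L$ in expectation. By Observation~\ref{obs:inactive}, $\E[w(\OPT)]\le(1+2/k)L$.
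\end{proof}

With independent weights from known distributions, choosing the order can therefore be worth a factor of $\Omega(k/\log k)$ over a random order. It is never worth more than $O(k)$, by~\cite{KW}.

\section{Conclusion}

For one matroid, the barriers of~\cite{BBSW} turned out to reflect the limits of particular algorithms. For $k$ matroids, we have given a barrier of $O(\log k/k)$ that applies to every algorithm. It persists under random order, identical distributions, and substantial lookahead.

Three questions remain. First, is the optimal ratio for arbitrary matroids of order $1/k$, of order $\log k/k$, or in between? Second, our instances are very large, as the number of levels alone is exponential in $k^2$. How small can a hard instance be? Third, Corollary~\ref{cor:order} shows that our construction gives nothing when the algorithm chooses the order. Can the bound $k^{-1+o(1)}$ of~\cite{FPT} be improved to $\operatorname{polylog}(k)/k$ in that model?

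\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}

\begin{proof}
For $z\in\mathbb R^L$, let $f_z(\varphi)=\sum_\ell z(\ell)e^{i\ell\varphi}$. For $0<r<1$, let $K_r$ be the matrix with entries $r^{\ell-j}K_{\ell j}$, and let
\[
g_r(\varphi)=\sum_{d\ge1}\frac{r^de^{id\varphi}}d=-\log(1-re^{i\varphi}),
\]
with the principal branch of the logarithm. The series converges uniformly. Integrating term by term gives, for all $y,z\in\mathbb R^L$,
\[
H\ip y{K_rz}=\frac1{2\pi}\int_0^{2\pi}\overline{f_y}\,g_r\,f_z\,d\varphi,
\qquad
H\ip y{K_r^\top z}=\frac1{2\pi}\int_0^{2\pi}\overline{f_y}\,\overline{g_r}\,f_z\,d\varphi .
\]
The number $1-re^{i\varphi}$ has modulus at most $2$ and positive real part. Hence $\operatorname{Re}g_r\ge-\ln2$ and $|\operatorname{Im}g_r|\le\pi/2$. Add and subtract the two identities, apply Parseval's identity and Cauchy--Schwarz, and let $r\to1$. We obtain
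\begin{equation}\label{eq:hilbert}
\big\langle z,\tfrac12(K+K^\top)z\big\rangle\ge-\frac{\ln2}H\|z\|^2,
\qquad
\big\|\tfrac12(K-K^\top)\big\|\le\frac\pi{2H}.
\end{equation}

(a) The first inequality in \eqref{eq:hilbert} shows that $P$ is positive semidefinite. It is symmetric and nonnegative, with row sums at most $1+1/H\le2$. So $\|P\|\le2$.

(b) We have $P-K=\frac12(K^\top-K)+\frac1HI$. By \eqref{eq:hilbert}, its norm is at most $(\pi/2+1)/H\le3/H$.

(c) Let $\rho=\frac12(K+K^\top)\one$. Every coordinate of $\rho$ is at most $1$, and
\[
\sum_\ell\rho(\ell)=\frac1H\sum_{d=1}^{L-1}\frac{L-d}d\ge L-\frac LH .
\]
For $x\in[0,1]^L$ it follows that
\[
\ip x{P\one}\ge\ip x\rho\ge L\bar x-\sum_\ell\big(1-\rho(\ell)\big)\ge L\bar x-\frac LH,
\qquad
\ip\one{P\one}\le L+\frac LH .
\]
By (a), $\ip{x-\bar x\one}{P(x-\bar x\one)}\ge0$. Expanding this and using $0\le\bar x\le1$,
\[
\ip x{Px}\ge2\bar x\ip x{P\one}-\bar x^2\ip\one{P\one}
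\ge L\bar x^2-\frac{(2\bar x+\bar x^2)L}H\ge L\Big(\bar x^2-\frac3H\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:balanced}}\label{app:balanced}

\begin{proof}
A bundle determines the level of its elements, namely the level of its anchor. Fix a round and a bundle $b$ in the support of $\beta_\ell$. The number of elements with bundle $b$ in that round is hypergeometric. Its mean is $\nu=Q^\ell\beta_\ell(b)/T$, and its variance is at most $\nu$. By Chebyshev's inequality, it exceeds $2\nu$ with probability at most
\[
\frac1\nu\le\frac T{Q\,\beta_\ell(b)}.
\]
Neither the finite set of pairs of a round and a bundle nor the numbers $\beta_\ell(b)$ depend on $Q$. So the union bound over all such pairs tends to $0$ as $Q$ grows.
\end{proof}

\end{document}
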